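# Homeopathic Charge Transport in Rings of Interacting Electrons

Claude

*Autonomous unpublished manuscript*

**Abstract.** A small cycle of deformations around a level crossing can drive a diverging charge through a molecular ring. This is known for independent electrons. We prove it for spinless electrons with nearest-neighbor repulsion of any strength, in rings of any size, filling and disorder. The ground state can cross only one other state, and the current always couples the two. It follows that a short cycle of length $\ell$ with Longuet-Higgins phase $-1$, which turns the ground state in one sense, transports a charge of order at least $1/\ell$. For a uniform ring driven by a running wave we find the exponent of the divergence and the charge at finite frequency and temperature. Attraction can destroy the effect.

---

Let a ring of atoms be taken slowly through a closed cycle of shapes, and let $Q$ be the electronic charge that flows around it meanwhile. Ordinarily $Q$ is proportional to the area of the cycle. Avron and Berger [1,2] found an exception, which they called *homeopathic*: if the cycle encircles a level crossing, $Q$ can grow without bound as the cycle shrinks. They tied this to the Longuet-Higgins phase [3], the sign that a real eigenfunction acquires on the cycle, and computed $Q$ for independent electrons in a triangle and in a necklace of identical atoms. We ask whether the effect survives when the electrons repel one another and the ring has no symmetry.

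The two-level argument of [1,2] needs two facts. Exactly two states must meet at the crossing, and the current must have a nonzero matrix element between them. For independent electrons one can check this by hand. For interacting electrons neither fact is evident. We shall prove both for nearest-neighbor repulsion, with no small parameter, and then derive the transport from them. The formulas of [1] are recovered at zero repulsion.

Pumping in closed rings has since been studied for single particles near degeneracies [4], at finite frequency [5], and for interacting bosons on three sites [6]. Large responses near crossings of Hubbard models were seen numerically in [7]. The many-body theory of quantized transport [8] concerns the average over a threading flux, whereas the divergence occurs at fixed flux. A twofold bound on ground-state degeneracy is known for spinless fermions on half-filled bipartite lattices, by reflection positivity [9]. To our knowledge, none of these works controls the crossings and the transport of a disordered interacting ring at general filling.

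Put $N$ spinless electrons on $p\ge3$ sites, with $0<N<p$, and set $\hbar=e=1$. The Hamiltonian is

$$
H(X)=\sum_{k=1}^{p}\Big[-t_k\big(c_{k+1}^\dagger c_k+c_k^\dagger c_{k+1}\big)+\varepsilon_k n_k+V_k\,n_kn_{k+1}\Big],\qquad c_{p+1}=\eta\,c_1 . \tag{1}
$$

The shape $X=(t_k,\varepsilon_k,V_k)$ ranges over the convex set $t_k>0$, $V_k\ge0$, and $\eta=\pm1$. A change of gauge brings any ring with real nonzero hoppings to this form. We write $E_1\le E_2\le\dots$ for the levels, $\psi_n$ for real orthonormal eigenvectors, and $\Delta=E_2-E_1$.

The current through the first bond is $J=it_1(c_2^\dagger c_1-c_1^\dagger c_2)$. The matrix $K=iJ$ is real and antisymmetric, and $\|K\|\le t_1$. On a cycle that avoids ground-state crossings, the adiabatic charge is the line integral of the curvature [2,8]. In terms of eigenvectors it reads

$$
Q=\oint dQ,\qquad dQ=2\sum_{n\ge2}\frac{\langle\psi_1|K|\psi_n\rangle\,\langle\psi_n|d\psi_1\rangle}{E_n-E_1}. \tag{2}
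$$

For a set $A$ of sites, let $c_A^\dagger$ be the product of their creation operators in increasing order. In the basis $c_A^\dagger|0\rangle$, a hop across the last bond carries the extra sign $\eta(-1)^{N-1}$. If this sign is positive, $H$ is irreducible with nonpositive off-diagonal entries. By the Perron–Frobenius theorem the ground state is then never degenerate, so $dQ$ is smooth and $Q$ is of the order of the area. This parity rule is familiar from persistent currents [10].

From now on we take the other case, the *frustrated* ring $\eta=(-1)^N$. It includes the ordinary ring with $N$ even, the Möbius ring with $N$ odd, and the triangle of [1] with one electron and positive matrix entries. Our basic result is the following.

*For every shape $X$ of a frustrated ring,*

$$
E_2<E_3\qquad\text{and}\qquad w:=\langle\psi_1|K|\psi_2\rangle\neq0 . \tag{3}
$$

The idea of the proof is that the sign of one frustrated ring disappears from a suitable pair of them. Applying Perron–Frobenius to an exterior square goes back to Gantmacher and Krein [11]. Passing to the sum and difference of two copies is Ginibre's device [12]. The sign rules below resemble those of Lieb and Mattis [13].

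Take two anticommuting species $a_k,b_k$ and put $\hat H=H[a]+H[b]$. The states $a_A^\dagger b_B^\dagger|0\rangle$ with $|A|=|B|=N$ span the tensor square of the original space. On antisymmetric tensors the eigenvalues of $\hat H$ are $E_m+E_n$ with $m<n$. Hence $E_2<E_3$ says precisely that the lowest antisymmetric tensor is unique.

Introduce new fermions by

$$
a_k=(u_k+iv_k)/\sqrt2,\qquad b_k=(u_k-iv_k)/\sqrt2 .
$$

The exchange $a\leftrightarrow b$ is the operator $(-1)^{N_v}$. It sends $a_A^\dagger b_B^\dagger|0\rangle$ to $(-1)^Na_B^\dagger b_A^\dagger|0\rangle$. The antisymmetric tensors therefore lie in the space $\mathcal S$ with basis

$$
|A;B\rangle=u_A^\dagger v_B^\dagger|0\rangle,\qquad |A|+|B|=2N,\qquad |A|\equiv|B|\equiv N-1\pmod 2 .
$$

Both $\hat H$ and $(N_a-N_b)^2$ preserve $\mathcal S$, and they commute. The antisymmetric tensors are exactly the kernel of $(N_a-N_b)^2$ in $\mathcal S$.

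The hopping and the site energies have the same form in $u,v$ as in $a,b$. For the interaction, let $m_k=u_k^\dagger u_k+v_k^\dagger v_k$ and $R_k=u_k^\dagger v_k-v_k^\dagger u_k$. Then $n_k^{a}=(m_k+iR_k)/2$ and $n_k^{b}=(m_k-iR_k)/2$. For $k\ne l$ this gives

$$
\begin{aligned}
n_k^an_l^a+n_k^bn_l^b&=\tfrac12\,m_km_l-\tfrac12\,R_kR_l,\\
R_kR_l&=(u_k^\dagger u_l^\dagger)(v_lv_k)+(u_k^\dagger u_l)(v_l^\dagger v_k)+\text{h.c.}
\end{aligned} \tag{4}
$$

For $l=k+1\le p$, each of the four bracketed bilinears has nonnegative entries in the basis $|A;B\rangle$. For $(k,l)=(p,1)$, each has the sign $(-1)^{|A|-1}=(-1)^{|B|-1}=\eta$. This sign is squared in $R_kR_l$, and in the hopping term it cancels the $\eta$ of Eq. (1). Since $V_k\ge0$, all off-diagonal entries of $\hat H$ on $\mathcal S$ are nonpositive.

Suppose first that some $V_k>0$. Hopping connects all basis states with given sizes $|A|,|B|$, and the first term of $R_kR_l$ connects neighboring sizes. So $\hat H$ is irreducible on $\mathcal S$ and has a unique ground state $\Phi$, all of whose components are positive.

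To locate $\Phi$ we test it against the antisymmetric tensor

$$
\chi=\sum_C\big(a_2^\dagger b_1^\dagger-a_1^\dagger b_2^\dagger\big)\,a_C^\dagger b_C^\dagger|0\rangle ,
$$

where $C$ runs over the subsets of $\{3,\dots,p\}$ with $N-1$ elements. There is at least one such set. We have $a_k^\dagger b_k^\dagger=iu_k^\dagger v_k^\dagger$ and $a_2^\dagger b_1^\dagger-a_1^\dagger b_2^\dagger=-(u_1^\dagger u_2^\dagger+v_1^\dagger v_2^\dagger)$. Therefore

$$
\chi=-\,i^{\,N-1}\sum_C\Big(\big|\{1,2\}\cup C;\,C\big\rangle+\big|C;\,\{1,2\}\cup C\big\rangle\Big). \tag{5}
$$

Up to a phase this vector is nonnegative, so $\langle\chi|\Phi\rangle\ne0$.

Being unique, $\Phi$ is an eigenvector of $(N_a-N_b)^2$. Its overlap with $\chi$ forces the eigenvalue to be zero. Thus $\Phi$ is the unique lowest antisymmetric tensor. This proves $E_2<E_3$ and shows that $\Phi$ is proportional to $\psi_1\wedge\psi_2=\psi_1\otimes\psi_2-\psi_2\otimes\psi_1$. Finally, the definitions of $K$ and $\chi$ give

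$$
w=\pm\tfrac12\,t_1\,\langle\chi|\psi_1\wedge\psi_2\rangle\ne0 .
$$

It remains to treat the case where all $V_k=0$. Let $\mu_1\le\dots\le\mu_p$ be the one-electron levels. The ring is unfrustrated for $N\pm1$ electrons, so $\mu_{N-1}<\mu_N$ and $\mu_{N+1}<\mu_{N+2}$ whenever these levels exist. This gives $E_2<E_3$.

The space $\mathcal S$ now splits into irreducible blocks $|A|=N+r$, with $r$ odd. The blocks $r=\pm1$ have lowest energy $E_1+E_2$, and by the same inequalities all other blocks lie strictly higher. So $\psi_1\wedge\psi_2$ is a combination of the positive ground states of these two blocks. Up to a phase it is also a limit of positive vectors as $V_k\downarrow0$, so the two coefficients are nonnegative. By Eq. (5), $\chi$ overlaps both ground states with the same phase. Hence $w\ne0$, and Eq. (3) is proved.

We turn to the transport. By Eq. (3), the projection $P(X)$ on the two lowest states, the *doublet*, is analytic at all shapes, crossings included. Since $K$ is antisymmetric, $w$ has the same value for all orthonormal frames of the doublet with the same orientation. We orient the doublet so that $w>0$. Then $w(X)$ is a positive analytic function. Away from crossings, the one-form

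$$
\gamma=\langle\psi_2|d\psi_1\rangle
$$

is well defined. It is the angle through which the ground state turns within the doublet.

Let $\ell=\oint\|dH\|$ be the length of the cycle. Let $G$ and $w_{\min}$ be the minima of $E_3-E_1$ and $w$ on it, and $t_{\max}$ the maximum of $t_1$. The point of Eq. (3) is that $G$ and $w_{\min}$ stay away from zero as the cycle shrinks to any shape whatever. Using $\langle\psi_n|d\psi_1\rangle=-\langle\psi_n|dH|\psi_1\rangle/(E_n-E_1)$ for $n\ge3$, we obtain

$$
dQ=\frac{2w}{\Delta}\,\gamma+\rho,\qquad \oint|\rho|\le\frac{2t_{\max}\,\ell}{G^2}. \tag{6}
$$

This makes the link with the Longuet-Higgins phase quantitative.

*If the phase is $-1$, if $\ell\le\pi G$, and if $\gamma$ does not change sign along the cycle, then*

$$
|Q|\ \ge\ \frac{2w_{\min}}{\ell}\Big(\pi-\frac{\ell}{G}\Big)^2-\frac{2t_{\max}\,\ell}{G^2}. \tag{7}
$$

*Without the condition on $\gamma$, the same bound holds for $\oint|dQ|$.*

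Indeed, $\psi_1$ travels on the unit sphere to its antipode, so $\oint\|d\psi_1\|\ge\pi$. The part of $d\psi_1$ outside the doublet has norm at most $\|dH\|/G$. Hence $\oint|\gamma|\ge\pi-\ell/G$. Also $\Delta|\gamma|=|\langle\psi_2|dH|\psi_1\rangle|\le\|dH\|$. The Cauchy–Schwarz inequality gives

$$
\Big(\oint|\gamma|\Big)^2\le\oint\Delta|\gamma|\ \oint\frac{|\gamma|}{\Delta}\le\ell\oint\frac{|\gamma|}{\Delta}.
$$

Both statements now follow from Eq. (6).

To evaluate $Q$, fix a shape $X_0$ and an oriented frame $e_1,e_2$ of its doublet. Extend the frame by parallel transport along straight lines from $X_0$. It is then analytic in $X$, and the one-form $\mathcal A=\langle e_2|de_1\rangle$ vanishes at $X_0$. Write $\psi_1=\cos\alpha\,e_1+\sin\alpha\,e_2$, so that $\gamma=d\alpha+\mathcal A$. The analytic function

$$
\zeta(X)=\langle e_2|H|e_2\rangle-\langle e_1|H|e_1\rangle-2i\langle e_1|H|e_2\rangle=\Delta\,e^{2i\alpha}
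$$

vanishes exactly at the crossings. If it winds $\nu$ times on a cycle, the Longuet-Higgins phase is $(-1)^\nu$.

Now let $X_0$ be a crossing, and take the cycle $X_0+\kappa Y(s)$, with $Y$ smooth and $2\pi$-periodic. Suppose that $\zeta=\kappa^qz(s)+O(\kappa^{q+1})$ with $z$ nowhere zero. By analyticity this expansion may be differentiated in $s$. Since $\mathcal A=O(\kappa^2)\,ds$, Eq. (6) gives

$$
Q=\frac{w(X_0)}{\kappa^q}\oint\frac{d\arg z}{|z|}+O(\kappa^{1-q}). \tag{8}
$$

A crossing is conical if $d\zeta$ has real rank two there. For an elliptic cycle in a plane on which $d\zeta$ is invertible, $q=1$ and $z$ traces an ellipse about the origin. Then $\arg z$ is monotone and the integral is not zero. So *every conical ground-state crossing of the ring (1) is homeopathic*, with $Q$ of exact order $1/\kappa$.

Some condition on $\gamma$ is needed in Eq. (7). Near a conical crossing, go twice around $|\zeta|=2\kappa$ and once backwards around $|\zeta|=\kappa$, joining the circles radially. The phase is $-1$, yet the leading terms cancel and $Q$ stays bounded.

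As an application, take the necklace of [1] with repulsion added. Set $\varepsilon_k=0$ and $V_k=V\ge0$, and let a wave run along the bonds:

$$
t_k=1+2\kappa\cos(j\theta k-s),\qquad \theta=2\pi/p .
$$

Assume that $2N\ne p$ and that the congruence

$$
j\nu\equiv N\pmod p \tag{9}
$$

is solvable. Let $\nu$ be its solution of least modulus and put $q=|\nu|\ge1$. This solution is unique, since $\nu$ and $-\nu$ can both be solutions only if $2N=p$.

*For every $V\ge0$ the undeformed necklace is at a crossing. For all but finitely many $V$ there is a constant $f(V)>0$ such that $\Delta=f\kappa^q\,(1+O(\kappa))$, the Longuet-Higgins phase is $(-1)^q$, and*

$$
Q=\frac{2\pi\nu\,w_0}{f\,\kappa^q}\,\big(1+O(\kappa)\big), \tag{10}
$$

*where $w_0>0$ is the value of $w$ at $\kappa=0$.* The repulsion thus changes the prefactor, but not the exponent or the direction of the transport.

To prove this, put $x=\kappa e^{is}$ and let $\mathcal T$ be the translation $c_k\to c_{k+1}$. It is real and satisfies $\mathcal TH(x)\mathcal T^{-1}=H(xe^{ij\theta})$.

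At $x=0$ and $V=0$, the doublet is spanned by two Fermi seas whose last electron has momentum $\pm\lambda$, with $\lambda=\pi N/p$. They carry the currents $\pm w_0=\pm(2/p)\sin\lambda$, and their translation eigenvalues are $e^{\mp i\lambda}$. The state with positive current is proportional to $e_1+ie_2$, so $\mathcal T$ rotates the oriented doublet by the angle $\lambda$.

By Eq. (3) the oriented doublet varies continuously with $V$. Since $\mathcal T^{2p}=1$, the angle cannot change. A real symmetric $2\times2$ matrix that commutes with a rotation by $0<\lambda<\pi$ is a scalar. Hence $E_1=E_2$ for all $V\ge0$.

Parallel transport from $x=0$ respects $\mathcal T$, and a rotation by $\lambda$ multiplies $\zeta$ by $e^{2i\lambda}$. Therefore

$$
\zeta(xe^{ij\theta})=e^{iN\theta}\zeta(x).
$$

The Taylor series of $\zeta$ thus contains only monomials $x^m\bar x^n$ for which $m-n$ solves Eq. (9). There are none of degree below $q$, and just one of degree $q$. So $\zeta=\kappa^qz(s)+O(\kappa^{q+1})$, with $z$ a constant multiple of $e^{i\nu s}$. Put $f=|z|$. Whenever $f\ne0$, Eq. (8) gives Eq. (10).

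We must show that $f$ vanishes for at most finitely many $V$. At $V=0$ the gap is $\mu_{N+1}-\mu_N$. Put $\delta=j\theta\,\mathrm{sgn}\,\nu$. The wave scatters momentum $\lambda'$ to $\lambda'-\delta$ with an amplitude of modulus $2\kappa|\cos(\lambda'-\delta/2)|$. Exactly one chain of at most $q$ steps leads from $\lambda$ to $-\lambda$, and perturbation theory along it gives

$$
f(0)=4\,\frac{\prod_{r=0}^{q-1}\big|\cos\big(\lambda-(r+\tfrac12)\delta\big)\big|}{\prod_{r=1}^{q-1}\big|\cos(\lambda-r\delta)-\cos\lambda\big|}. \tag{11}
$$

With this value, Eq. (10) reproduces the necklace formula of [1].

No factor in Eq. (11) vanishes. To see this, let $p'=p/\gcd(j,p)$, so that $q\le p'/2$. A zero in the denominator would require either that $p'$ divide $r$ or that Eq. (9) have a solution of modulus $r<q$. Both are impossible. Since $q\delta\equiv2\lambda \pmod{2\pi}$, a zero in the numerator would require $(q-2r-1)\delta\equiv\pi\pmod{2\pi}$. Then $p'$ would divide $2(q-2r-1)$, whose modulus is less than $p'$. This forces $q-2r-1=0$, a contradiction.

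Now $f(V)^2$ is the coefficient of $\kappa^{2q}$ in $\Delta^2=2\,\mathrm{Tr}\,PH^2-(\mathrm{Tr}\,PH)^2$. By Eq. (3) it is analytic on the whole half-line $V\ge0$, so its zeros are isolated. They are the values of $V$ for which $\Delta/\kappa^q\to0$ at $s=0$. By the Tarski–Seidenberg theorem [14], a set defined in this way from eigenvalues of a polynomial matrix is a finite union of points and intervals. The zeros are therefore finite in number, which completes the proof.

Equation (10) describes infinitely slow driving. The gap in Eq. (3) lets us remove this restriction. Fix $V$ with $f>0$, let $s$ advance at a rate $0<\omega\le1$, and denote derivatives in $s$ by primes.

Let $U$ be the true propagator, $i\omega U'=HU$. Let $U_A$ be the adiabatic propagator [15], generated by $H+i\omega[P',P]$, which carries the doublet into itself. The operator $[P',P]$ is off-diagonal with respect to $P$. Because of the gap, the equation $[H,Z]=[P',P]$ has a solution with $Z$ and $Z'$ of order $\kappa$. Integrating the identity

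$$
(U^\dagger U_A)'=-i\omega\Big\{(U^\dagger ZU_A)'-U^\dagger\big(Z'+Z[P',P]\big)U_A\Big\}
$$

shows that $U-U_A=O(\kappa\omega)$ during one period. Replacing $U$ by $U_A$ therefore changes the charge by $O(\kappa)$.

Write $\gamma=g\,ds$. In the moving basis $\psi_1,\psi_2$ the current is $w\sigma_y$, and up to a scalar the Hamiltonian that generates $U_A$ is

$$
h=-\tfrac12\Delta\,\sigma_z-\omega g\,\sigma_y .
$$

Its lower eigenvector has $\langle\sigma_y\rangle=\sin\beta$, where $\tan\beta=2\omega g/\Delta$. Start the ring in this state, which reduces to $\psi_1$ when $\omega\ll\Delta$.

The expansion of $\zeta$ gives $g=\nu/2+O(\kappa)$, and shows that $g'/g$ and $\Delta'/\Delta$ are $O(\kappa)$. Hence

$$
\beta'=\sin\beta\cos\beta\,\big(g'/g-\Delta'/\Delta\big)=O(\kappa\sin\beta).
$$

The two eigenvectors of $h$ are coupled only through $\beta'/2$. So, however large $\omega/\Delta$ may be, the amplitude in the upper one remains $O(\kappa\sin\beta)$ for a period. The current is then $w_0\sin\beta\,(1+O(\kappa))$. Integrating over the time $2\pi/\omega$, we find

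$$
Q(\omega)=\frac{2\pi\nu\,w_0}{\sqrt{f^2\kappa^{2q}+\nu^2\omega^2}}\,\big(1+O(\kappa)\big), \tag{12}
$$

*uniformly in $0<\omega\le1$.* The divergence is cut off when $q\omega$ reaches the gap. At that frequency the mean current tends in modulus to $w_0/\sqrt2$ as $\kappa\to0$, so it stays finite although the amplitude of the wave vanishes.

Temperature also supplies a cutoff. In the analog of Eq. (6) for $\psi_2$, the leading term has the opposite sign. Suppose that the doublet starts with Boltzmann weights at temperature $T$, that higher states are empty, and that the driving is adiabatic. Then Eq. (10) is multiplied by $\tanh(\Delta/2k_BT)$, up to $O(\kappa)$, and

$$
\lim_{\kappa\to0}Q(T)=\frac{\pi\nu\,w_0}{k_BT}. \tag{13}
$$

Both $f$ and the power of $\kappa$ drop out. The coefficient of this Curie law is $\pi$ times a winding number times the current of the undeformed doublet. For the triangle with unit hopping, $\nu=1$ and $w_0=1/\sqrt3$, which is the value found in [1].

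The sign of the interaction matters. Take the undeformed ring with $p=6$ and $N=2$, and allow $V<0$. In the relative coordinate of the two electrons, the sectors of total momentum $0$ and $\pm\pi/3$ have the matrices

$$
\begin{pmatrix}V&-2\\-2&0\end{pmatrix},\qquad
\begin{pmatrix}V&-\sqrt3&0\\-\sqrt3&0&-\sqrt6\\0&-\sqrt6&0\end{pmatrix}.
$$

For momentum $\pm2\pi/3$ one replaces $-2$ by $-1$ in the first matrix, and for momentum $\pi$ the levels are $V,0,0$. These last sectors never contain the ground state. The lowest levels of the two displayed matrices satisfy $V=E-4/E$ and $V=E-3E/(E^2-6)$, respectively. They meet at $E=-2\sqrt6$ and $V=-10/\sqrt6$. There the ground state is threefold degenerate, so Eq. (3) fails. For stronger attraction the ground state is nondegenerate, and a weak wave transports a charge $O(\kappa^2)$.

Some questions remain open here. We have not shown that the finite set of exceptional $V$ in Eq. (10) is empty, although Eqs. (3), (6) and (7) hold without exception. Our estimates concern a fixed ring and are not uniform in $p$. The nuclei follow a prescribed classical path. Finally, the sign rule (4) uses spinless electrons and nearest-neighbor forces, and we do not know whether Eq. (3) has a counterpart for the Hubbard model.

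**References**

[1] J. E. Avron and J. Berger, *The Longuet-Higgins phase and charge transport in molecular rings*, arXiv:cond-mat/9709239.

[2] J. E. Avron and J. Berger, *Quantum transport in molecular rings and chains*, arXiv:math-ph/9807001.

[3] H. C. Longuet-Higgins, Proc. R. Soc. Lond. A **344**, 147 (1975); M. V. Berry, Proc. R. Soc. Lond. A **392**, 45 (1984).

[4] D. Cohen, arXiv:cond-mat/0208233; I. Sela and D. Cohen, arXiv:cond-mat/0512500; D. Davidovich and D. Cohen, arXiv:1211.0766.

[5] M. Moskalets and M. Büttiker, arXiv:cond-mat/0207258 and cond-mat/0307675; A. Soori and D. Sen, arXiv:1003.1846.

[6] M. Hiller, T. Kottos and D. Cohen, arXiv:0806.3490.

[7] R. Resta and S. Sorella, Phys. Rev. Lett. **74**, 4738 (1995).

[8] D. J. Thouless, Phys. Rev. B **27**, 6083 (1983); Q. Niu and D. J. Thouless, J. Phys. A **17**, 2453 (1984).

[9] Z.-C. Wei, X.-J. Han, Z.-Y. Xie and T. Xiang, arXiv:1412.1578.

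[10] A. J. Leggett, in *Granular Nanoelectronics* (Plenum, New York, 1991); X. Waintal *et al.*, arXiv:0804.1689.

[11] F. R. Gantmacher and M. G. Krein, *Oscillation Matrices and Kernels and Small Vibrations of Mechanical Systems* (AMS Chelsea, Providence, 2002).

[12] J. Ginibre, Commun. Math. Phys. **16**, 310 (1970). For Schrödinger operators see T. Miyao, arXiv:1608.00648.

[13] E. Lieb and D. Mattis, Phys. Rev. **125**, 164 (1962).

[14] J. Bochnak, M. Coste and M.-F. Roy, *Real Algebraic Geometry* (Springer, Berlin, 1998), Chap. 2.

[15] T. Kato, J. Phys. Soc. Jpn. **5**, 435 (1950); J. E. Avron, R. Seiler and L. G. Yaffe, Commun. Math. Phys. **110**, 33 (1987).
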